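\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cY{{\mathcal Y}}
\def\bcI{\overline{\cI}}
\def\E{\mathsf{E}}
\def\F{\mathbb{F}}
\def\balpha{\bm{\alpha}}
\def\bbeta{\bm{\beta}}
\def\ep{\mathbf{e}_p}
\def\mand{\qquad\mbox{and}\qquad}
\def\W{W_\chi(\cI,\cS;\balpha,\bbeta)}
\def\EE{\E_3^{+}(\cS,\cS,\bcI)}

\begin{document}

\title[Double Character Sums down to the Burgess Threshold]{Double Character Sums with Intervals and Arbitrary Sets down to the Burgess Threshold}
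\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a power saving in weighted double sums of a multiplicative character modulo $p$, taken over an interval of length $X\ge p^{\varepsilon}$ and an arbitrary set of size $S\ge p^{\varepsilon}$, whenever $SX\ge p^{1/2+\varepsilon}$. This range has been known for well-spaced sets. For general sets with $S=X$, it lowers the exponent $7/22$ of Chang to the Burgess exponent $1/4$. We also sharpen a bound of Shkredov and Shparlinski and prove a new moment estimate for weighted character sums.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Throughout, $p$ is a large prime and $\chi$ is a nontrivial multiplicative character of the field $\F_p$, with $\chi(0)=0$. We study the sums
$$
\W=\sum_{s\in\cS}\sum_{x\in\cI}\alpha_s\beta_x\chi(s+x).
$$
Here $\cI=[1,X]$ consists of $X<p$ consecutive integers, nothing is known about $\cS\subseteq\F_p$ except its cardinality $S\ge1$, and the complex weights satisfy
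\begin{equation}\label{eq:weights}
\max_{s\in\cS}|\alpha_s|\le1\mand\max_{x\in\cI}|\beta_x|\le1.
\end{equation}
Since $\cS$ can be translated, the position of the interval is immaterial.

Let $X=p^{\zeta+o(1)}$ and $S=p^{\xi+o(1)}$ with fixed $\zeta,\xi>0$. The Paley graph conjecture predicts that there is always a power saving
\begin{equation}\label{eq:saving}
\W=O(SXp^{-\delta}),\qquad\delta=\delta(\zeta,\xi)>0.
\end{equation}
Karatsuba~\cite{Kar} has proved this if $\zeta>1/2$, and also if
\begin{equation}\label{eq:Kar}
\xi>\frac{1-\zeta}{2}.
\end{equation}
For $\zeta\le1/2$, Chang~\cite[Theorem~9]{Chang} has obtained a power saving when
\begin{equation}\label{eq:Chang}
\xi>\frac{3k-2-4k\zeta}{6k-8},\qquad k=\lfloor1/\zeta\rfloor.
\end{equation}
We quote both conditions in the form given in~\cite{ShkShp}.

Put $\bcI=[-X,X]$ and let $\EE$ count the solutions in $\F_p$ to
$$
s_1-s_2=t_1-t_2=x_1-x_2,\qquad s_i,t_i\in\cS,\ x_i\in\bcI.
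$$
By estimating the number of collinear triples, Shkredov and Shparlinski~\cite[Theorem~1.1]{ShkShp} have shown that if $r\ge1$ is a fixed integer, $S^2X\le p^2$ and $p^{1/r}\le X<p^{1/2}$, then
\begin{equation}\label{eq:SS}
\begin{split}
&\W\\
&\quad\ll SX\left(\frac{\EE p^{(r+1)/r}}{S^4X^3}+\frac{p^{(r+2)/r}}{SX^{5/2}}+\frac{p^{(r+2)/r}}{S^2X^2}\right)^{1/(4r)}p^{o(1)}\\
&\qquad\quad+S^{1/2}X.
\end{split}
\end{equation}
With no information on $\cS$, this yields~\eqref{eq:saving} for
\begin{equation}\label{eq:SSrange}
\zeta+\xi+\max\{\zeta,\xi\}>1\mand5\zeta+2\xi>2.
\end{equation}
On the diagonal $\zeta=\xi$, the thresholds in~\eqref{eq:Kar}, \eqref{eq:Chang} and~\eqref{eq:SSrange} are $1/3$, $7/22$ and $1/3$, respectively.

The sharp Szemer\'edi--Trotter theorem is now available over $\F_p$, see~\cite{Lew,MiXi}. However, the first term in~\eqref{eq:SS} comes from solutions which are really present in the underlying system of equations, so better incidence bounds do not remove it. If $\cS$ is an interval of length $X$, this term alone forces $\zeta>1/3$. On the diagonal, the estimates for sets of small doubling in~\cite{SchShk,Vol} do not go below $1/3$ either. Cochrane~\cite{Coch} has shown that the trivial bound is never attained by unweighted sums over two arbitrary sets of size at least $10p^{2/5}$, but this gives no power saving.

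More is known for two opposite kinds of sets. If the elements of $\cS$ are more than $X$ apart, then Bourgain, Konyagin and Shparlinski~\cite[Lemma~5]{BKS}, using an idea of Shao~\cite{Shao}, obtain a power saving for
\begin{equation}\label{eq:range}
\zeta+\xi>1/2.
\end{equation}
Sets lying in a single short interval are treated by Friedlander and Iwaniec~\cite{FrIw}, see also~\cite{BGKS}.

Here we establish~\eqref{eq:saving} in the range~\eqref{eq:range} for all sets. For every $\zeta<1/2$, this asks strictly less of $\xi$ than each of~\eqref{eq:Kar}, \eqref{eq:Chang} and~\eqref{eq:SSrange}. On the diagonal it is the threshold $1/4$ of Burgess~\cite{Bur}.

\subsection{Main results}

The constants implied by $O$, $\ll$ and $\gg$ may depend on the parameters described as fixed, and on nothing else. An estimate containing $p^{o(1)}$ is one which holds with any fixed positive power of $p$ in its place.

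Our main bound keeps only the last term in the brackets of~\eqref{eq:SS}, at the cost of replacing $4r$ with $4r+4$.

\begin{theorem}\label{thm:main}
Fix an integer $r\ge1$ and let $p^{1/(2r+2)}\le X<p$. Then for every set $\cS\subseteq\F_p$ of cardinality $S$ and all weights with~\eqref{eq:weights},
$$
\W\ll SX\left(\frac{p^{(r+2)/r}}{S^2X^2}\right)^{1/(4r+4)}p^{o(1)}+S^{1/2}X.
$$
\end{theorem}

For $r=\lceil2/\varepsilon\rceil$ we have $1/r\le\varepsilon/2$ and $4r+4<8/\varepsilon+8$, which gives:

\begin{cor}\label{cor:range}
Fix $\varepsilon>0$ and suppose that
$$
\min\{S,X\}\ge p^{\varepsilon}\mand SX\ge p^{1/2+\varepsilon}.
$$
Then for every set $\cS\subseteq\F_p$ of cardinality $S$ and all weights with~\eqref{eq:weights},
$$
\W\ll SXp^{-\varepsilon^2/(8+8\varepsilon)}.
$$
\end{cor}

The same argument bounds the moments of
\begin{equation}\label{eq:G}
G(s)=\sum_{x\in\cI}\beta_x\chi(s+x),\qquad s\in\F_p.
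\end{equation}

\begin{theorem}\label{thm:moments}
Fix an integer $k\ge2$. For $1\le X<p$ and $|\beta_x|\le1$ we have
$$
\sum_{s\in\F_p}|G(s)|^{2k}\ll pX^k+p^{1/2+1/(k-1)+o(1)}X^{2k-1}+X^{2k}.
$$
\end{theorem}

The classical bound, which goes back to Davenport and Erd\H{o}s~\cite{DaEr}, is $O(pX^k+p^{1/2}X^{2k})$. For constant weights and $X\ge p^{1/(2k)}$, a theorem of Shao~\cite[Theorem~1.1]{Shao}, which sharpens one of Heath-Brown~\cite{HB}, gives $p^{1/2+1/(2k)+o(1)}X^{2k-1}$. Thus for large $k$ and $X\le p^{1/2}$, almost all of this gain survives for arbitrary weights. For example, if $p^\varepsilon\le X\le p^{1/2}$, then any given string of $X$ signs occurs at most $p^{1/2+o(1)}/X$ times in a period of the Legendre symbol.

When $\EE$ is small we have a better exponent.

\begin{theorem}\label{thm:energy}
Fix an integer $r\ge1$ and let $p^{1/r}\le X<p^{1/2}$. Then for every set $\cS\subseteq\F_p$ of cardinality $S$ and all weights with~\eqref{eq:weights},
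$$
\W\ll SX\left(\frac{\EE p^{(r+1)/r}}{S^4X^3}+\frac{p^{2/r}}{X^2}\right)^{1/(4r)}p^{o(1)}+S^{1/2}X.
$$
\end{theorem}

This implies~\eqref{eq:SS}, since the assumption $S^2X\le p^2$ made there is equivalent to $p^{2/r}X^{-2}\le p^{(r+2)/r}S^{-1}X^{-5/2}$.

We do not reach the conjectured range of all positive $\zeta$ and $\xi$. The next result shows that going below the line $\zeta+\xi=1/2$ at even one point with $\zeta<1/4$ would break the Burgess threshold for all intervals, which is a long-standing open problem. We have no such implication for $\zeta\ge1/4$.

\begin{theorem}\label{thm:barrier}
For fixed positive $\zeta<1/4$, $\xi<1/2-\zeta$ and $\delta$, there is $\kappa>0$ with the following property. Let $X=\lceil p^\zeta\rceil$ and $S=\lceil p^\xi\rceil$, and suppose that
$$
\sum_{s\in\cS}\left|\sum_{x=1}^X\chi(s+x)\right|\le SXp^{-\delta}
$$
for all $\cS\subseteq\F_p$ of cardinality $S$. Then for all integers $a$ and $N\ge p^{1/4-\kappa}$,
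$$
\sum_{n=a+1}^{a+N}\chi(n)\ll Np^{-\kappa}.
$$
\end{theorem}

Corollary~\ref{cor:range} also extends both applications of~\eqref{eq:SS} given in~\cite{ShkShp}, without any use of the structure of the sets. For multiplicative subgroups $\cS$, the range~\eqref{eq:range} contains that of~\cite[Theorem~1.4]{ShkShp}, whose diagonal threshold is $2/7$. For sums over primes we have:

\begin{theorem}\label{thm:primes}
Fix $\varepsilon>0$ and an integer $d\ge1$. There is $\delta>0$ such that for all $f\in\F_p[Z]$ of degree $d$ and all $Q,R\in[p^\varepsilon,p)$ with $QR\ge p^{1/2+\varepsilon}$,
$$
\sum_{q\le Q}\left|\sum_{\ell\le R}\chi(f(q)+\ell)\right|+\sum_{\ell\le R}\left|\sum_{q\le Q}\chi(f(q)+\ell)\right|\ll QRp^{-\delta},
$$
where $q$ and $\ell$ run over primes.
\end{theorem}

For $Q=R$ the threshold is $1/4$ in every degree. In~\cite[Theorem~1.7]{ShkShp} it is $4/13$ for $d=2$ and tends to $1/3$ as $d$ grows.

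\begin{rem}\label{rem:method}
To prove Theorem~\ref{thm:main}, we cut $\F_p$ into blocks slightly shorter than $\cI$ and count the points where $G(s)$ is large. Blocks with few such points are handled as in~\cite{BKS,Kar,ShkShp}, by shifting $x$ by multiples of small primes. In the other blocks we correlate only points $s,t$ of the same block, and shift $x$ by multiples of $t-s$. This shift is the device of Friedlander and Iwaniec~\cite{FrIw}, and it leads to complete sums in one variable instead of two. Our contribution is this splitting, together with the treatment of all crowded blocks at once. The latter rests on Lemma~\ref{lem:dilates}, a weighted form of Shao's counting argument in which the set may change with the multiplier.
\end{rem}

\begin{rem}
Let $S,X\ge2$. Taking random signs for one family of weights and choosing the other optimally, one can make $\W\gg S^{1/2}X$, or $\W\gg SX^{1/2}$. Hence the last term in Theorem~\ref{thm:main} is needed in general, and a power saving requires both $S$ and $X$ to be at least powers of $p$. We do not claim that the saving in Corollary~\ref{cor:range} is the best possible. For small $\varepsilon$, its exponent is about half of what the Burgess bound gives for two intervals of equal length with constant weights.
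\end{rem}

\section{Background on Congruences and Character Sums}

\subsection{Sums of dilates}

We write $\ep(u)=\exp(2\pi iu/p)$ and
$$
\widehat f(j)=\sum_{u\in\F_p}f(u)\ep(-ju).
$$
The idea of the next proof, namely to apply the divisor bound to the frequencies, is due to Shao~\cite[Proposition~1.3]{Shao}; see also~\cite[Lemma~2]{BKS}.

\begin{lemma}\label{lem:dilates}
Let $1\le H<p/2$ be an integer and let $\cY\subseteq[1,H]$ be a set of integers. For $y\in\cY$, let $f_y$ be a nonnegative function on $\F_p$, and put
$$
F_y(u)=\sum_{|x|\le H}f_y(u-x)\mand\nu(\lambda)=\sum_{y\in\cY}F_y(\lambda y).
$$
Then
$$
\sum_{\lambda\in\F_p}\nu(\lambda)^2\ll\frac{H^2}{p}\Biggl(\sum_{y\in\cY}\sum_{u\in\F_p}f_y(u)\Biggr)^2+p^{o(1)}\sum_{y\in\cY}\sum_{u\in\F_p}F_y(u)^2.
$$
\end{lemma}

\begin{proof}
Let $J=\lfloor p/(8H)\rfloor$ and
$$
\Phi(u)=\Biggl|\frac1{J+1}\sum_{j=0}^J\ep(ju)\Biggr|^2=\sum_{|j|\le J}\varphi_j\ep(ju),
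$$
so that $0\le\varphi_j\le1/(J+1)\le8H/p$. For $|j|\le J$ and $|x|\le H$ we have $\cos(2\pi jx/p)\ge2^{-1/2}$. Hence $\Phi(x)\ge1/2$ for $|x|\le H$. For the same reason $|\widehat F_y(j)|\ge H|\widehat f_y(j)|$ for $|j|\le J$, and so
\begin{equation}\label{eq:coeff}
|\varphi_j\widehat f_y(j)|\le8p^{-1}|\widehat F_y(j)|,\qquad|j|\le J.
\end{equation}

The integers $|x|\le H$ are distinct modulo $p$. Therefore
$$
F_y(u)\le2\sum_{v\in\F_p}f_y(v)\Phi(u-v)=2\sum_{|j|\le J}\varphi_j\widehat f_y(j)\ep(ju).
$$
Putting $u=\lambda y$ and summing over $y$, we get
$$
0\le\nu(\lambda)\le2\sum_{|n|\le p/8}c_n\ep(n\lambda),\qquad c_n=\sum_{\substack{|j|\le J,\ y\in\cY\\ jy=n}}\varphi_j\widehat f_y(j),
$$
where $jy=n$ is an equation in integers. By orthogonality,
$$
\sum_{\lambda\in\F_p}\nu(\lambda)^2\le4p\sum_{|n|\le p/8}|c_n|^2.
$$
Since $0\le c_0\le8Hp^{-1}\sum_{y}\widehat f_y(0)$, the frequency $n=0$ gives the first term of the bound. For $n\ne0$, the number of terms in $c_n$ is at most the number of divisors of $|n|$, which is $p^{o(1)}$. By the Cauchy inequality, \eqref{eq:coeff} and the Parseval identity,
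$$
p\sum_{n\ne0}|c_n|^2\ll p^{-1+o(1)}\sum_{y\in\cY}\sum_{|j|\le J}|\widehat F_y(j)|^2\le p^{o(1)}\sum_{y\in\cY}\sum_{u\in\F_p}F_y(u)^2,
$$
which is the second term.
\end{proof}

\subsection{On the number of solutions to a system of equations}

For $\lambda,\mu\in\F_p$ with $\lambda\ne\mu$, let $\nu(\lambda,\mu)$ be the number of solutions to
\begin{equation}\label{eq:nu2}
\frac{s+x}{y}=\lambda,\qquad\frac{t+x}{y}=\mu,\qquad s,t\in\cS,\ x\in\bcI,\ y\in\cY.
\end{equation}
The following bound takes the place of~\cite[Lemma~2.6]{ShkShp}. For well-spaced sets, compare it with~\cite[Lemma~3]{BKS}.

\begin{lemma}\label{lem:system}
Let $X<p/2$ and $2\le Y\le\min\{X,p^{1/2}\}$, and let $\cY$ be the set of primes up to $Y$. Then
$$
\sum_{\lambda\ne\mu}\nu(\lambda,\mu)^2\ll Y\EE p^{o(1)}+\frac{X^2}{p}\min\{S^3Y^2,S^4\}.
$$
\end{lemma}

\begin{proof}
For $h\in\F_p^*$ and $y\in\cY$, let $f_{h,y}$ be the indicator function of the set $\{s\in\cS:s+hy\in\cS\}$. Define $F_{h,y}$ as in Lemma~\ref{lem:dilates} with $H=X$. Then
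$$
\nu(\lambda,\lambda+h)=\sum_{y\in\cY}F_{h,y}(\lambda y).
$$
For each $y$ we have
\begin{equation}\label{eq:FE}
\sum_{h\in\F_p^*}\sum_{u\in\F_p}F_{h,y}(u)^2\le\EE,
\end{equation}
because the left side counts the solutions to $t_1-s_1=t_2-s_2\ne0$ and $s_1+x_1=s_2+x_2$. We apply Lemma~\ref{lem:dilates} for each $h$ and sum, getting
$$
\sum_{\lambda\ne\mu}\nu(\lambda,\mu)^2\ll Y\EE p^{o(1)}+X^2T/p,
$$
where $T$ is the number of solutions to
$$
\frac{t_1-s_1}{y_1}=\frac{t_2-s_2}{y_2}\ne0,\qquad s_i,t_i\in\cS,\ y_i\in\cY.
$$
The other variables determine $t_2$, so $T\le S^3Y^2$.

For the second bound, let $T_0$ count the solutions with $y_1=y_2$. By the Cauchy inequality and~\eqref{eq:FE},
$$
(2X+1)^2T_0=\sum_{y\in\cY}\sum_{h\in\F_p^*}\Biggl(\sum_{u\in\F_p}F_{h,y}(u)\Biggr)^2\le pY\EE.
$$
In the remaining solutions, $s_1,t_1,s_2,t_2$ determine $y_1/y_2$ in $\F_p$. As $y_1,y_2$ are distinct primes less than $p^{1/2}$, this ratio determines both of them. Hence $T-T_0\le S^4$, and the lemma follows.
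\end{proof}

\subsection{Moments of character sums}

We use the Weil bound in the following form, see~\cite[Theorem~11.23]{IwKow}. If $a_1,\ldots,a_n\in\F_p$ are distinct and the integers $m_1,\ldots,m_n$ are not all divisible by the order of $\chi$, then
\begin{equation}\label{eq:Weil}
\Biggl|\sum_{\lambda\in\F_p\setminus\{-a_1,\ldots,-a_n\}}\ \prod_{i=1}^n\chi(\lambda+a_i)^{m_i}\Biggr|\le np^{1/2}.
\end{equation}
We also set
$$
C(s,t)=\sum_{x\in\cI}\chi(s+x)\overline\chi(t+x)\mand\psi(u)=\chi(u)\overline\chi(u+1).
$$
The Weil bound for mixed sums~\cite{Weil} and the completion method of~\cite[Section~12.2]{IwKow} give the standard estimate
\begin{equation}\label{eq:PV}
C(s,t)\ll p^{1/2}\log p,\qquad s\ne t.
\end{equation}

The next lemma is also standard, and goes back to~\cite{DaEr}.

\begin{lemma}\label{lem:Weil}
Fix $k\ge1$. For an integer $1\le Z<p$ and $|\gamma_z|\le1$ we have
\begin{align}
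\sum_{\lambda\in\F_p}\Biggl|\sum_{z=1}^Z\gamma_z\chi(\lambda+z)\Biggr|^{2k}&\ll pZ^k+p^{1/2}Z^{2k},\label{eq:m1}\\
\sum_{\lambda,\mu\in\F_p}\Biggl|\sum_{z=1}^Z\chi(\lambda+z)\overline\chi(\mu+z)\Biggr|^{2k}&\ll p^2Z^k+pZ^{2k},\label{eq:m2}\\
\sum_{\lambda\in\F_p}D(\lambda)^{2k}&\ll(pZ^k+p^{1/2}Z^{2k})(\log p)^{2k},\label{eq:m3}
\end{align}
where $D(\lambda)$ is the maximum of $\left|\sum_{z\in\cJ}\psi(\lambda+z)\right|$ over all intervals $\cJ\subseteq[1,Z]$.
\end{lemma}

\begin{proof}
Expanding a $2k$th power leads to a sum over $(z_1,\ldots,z_{2k})\in[1,Z]^{2k}$. There are $O(Z^k)$ tuples in which no value occurs exactly once, and for these we estimate the complete sums trivially. For any other tuple put
$$
m(a)=\#\{i\le k:z_i=a\}-\#\{i>k:z_i=a\},\qquad a\in\F_p.
$$
Then $m(0)=0$, while $m(a)=\pm1$ for some $a$. So, modulo the order of $\chi$, neither $m(a)$ nor $m(a)-m(a-1)$ vanishes identically. These are the exponents of $\chi(\lambda+a)$ in
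$$
\prod_{i=1}^k\chi(\lambda+z_i)\overline\chi(\lambda+z_{k+i})\mand\prod_{i=1}^k\psi(\lambda+z_i)\overline\psi(\lambda+z_{k+i}),
$$
respectively. By~\eqref{eq:Weil}, each product sums over $\lambda$ to $O(p^{1/2})$. This proves~\eqref{eq:m1} and~\eqref{eq:m2}, and also~\eqref{eq:m1} with $\psi$ in place of $\chi$.

Finally, the Fourier expansion of the indicator function of $\cJ$ gives
$$
D(\lambda)\le\sum_{|a|<p/2}\frac1{|a|+1}\Biggl|\sum_{z=1}^Z\ep(az)\psi(\lambda+z)\Biggr|,
$$
and~\eqref{eq:m3} follows from the Minkowski inequality.
\end{proof}

We combine these bounds with the H\"older inequality in the form
\begin{equation}\label{eq:Holder}
\left(\sum\nu g\right)^{2k}\le\left(\sum\nu\right)^{2k-2}\left(\sum\nu^2\right)\left(\sum g^{2k}\right),\qquad\nu,g\ge0.
\end{equation}

\subsection{Shifts by multiples of primes}

In this subsection and the next one, $r$ is a fixed integer and we assume that
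\begin{equation}\label{eq:standing}
r\ge3\mand4p^{1/r}\le X\le p^{1/2+1/r}.
\end{equation}
In particular, $X<p/2$ for large $p$. We put
\begin{equation}\label{eq:YZ}
Z=\lceil p^{1/r}\rceil\mand Y=\lfloor X/Z\rfloor.
\end{equation}
Thus $YZ\le X$, $2\le Y\le p^{1/2}$ and $Y\gg Xp^{-1/r}$.

We first insert Lemma~\ref{lem:system} into the argument of~\cite{BKS,Kar,ShkShp}.

\begin{lemma}\label{lem:primeshift}
Under~\eqref{eq:weights} and~\eqref{eq:standing}, for every nonempty $\cS\subseteq\F_p$ we have
$$
\frac{\W}{SX}\ll\left(\frac{p\,\EE}{S^4X^2Y}+\min\left\{\frac1S,\frac1{Y^2}\right\}\right)^{1/(4r)}p^{o(1)}+S^{-1/2}.
$$
\end{lemma}

\begin{proof}
Let $\cY$ be the set of primes up to $Y$, so $\#\cY\gg Y/\log p$, and let
$$
A(x)=\sum_{s\in\cS}\alpha_s\chi(s+x).
$$
For $y\in\cY$ and $1\le z\le Z$ we have $\cI\subseteq\bcI+yz$. Hence, by the Cauchy inequality and positivity,
$$
|\W|^2\le X\sum_{x\in\cI}|A(x)|^2\le\frac{X}{Z\#\cY}\sum_{y\in\cY}\sum_{z=1}^Z\sum_{x\in\bcI}|A(x+yz)|^2.
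$$
We open the square, separate the diagonal, and divide the arguments of both characters by $y$. With $\nu(\lambda,\mu)$ as in~\eqref{eq:nu2}, this gives
\begin{equation}\label{eq:WV}
\frac{|\W|^2}{S^2X^2}\ll\frac1S+\frac{V\log p}{S^2XYZ},
\end{equation}
where
$$
V=\sum_{\lambda\ne\mu}\nu(\lambda,\mu)\Biggl|\sum_{z=1}^Z\chi(\lambda+z)\overline\chi(\mu+z)\Biggr|.
$$
The sum of all $\nu(\lambda,\mu)$ is $O(S^2XY)$, and $Z^r\ge p$. So~\eqref{eq:Holder} and~\eqref{eq:m2}, with $k=r$, imply
$$
\left(\frac{V}{S^2XYZ}\right)^{2r}\ll\frac{p}{S^4X^2Y^2}\sum_{\lambda\ne\mu}\nu(\lambda,\mu)^2.
$$
It remains to apply Lemma~\ref{lem:system} and substitute the result in~\eqref{eq:WV}.
\end{proof}

\subsection{Shifts by multiples of differences}

Let $G$ be given by~\eqref{eq:G}, with $|\beta_x|\le1$. We identify $\F_p$ with $\{0,\ldots,p-1\}$, and for $0<\eta\le1$ we define
$$
\cL(\eta)=\{s\in\F_p:|G(s)|\ge\eta X\}.
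$$
Suppose that $\cA\subseteq\cL(\eta)$ has $m$ elements. Choosing $|\alpha_s|=1$ with $\alpha_sG(s)=|G(s)|$ and applying the Cauchy inequality, we get
$$
(\eta mX)^2\le X\sum_{x\in\cI}\Biggl|\sum_{s\in\cA}\alpha_s\chi(s+x)\Biggr|^2\le mX^2+2X\sum_{\substack{s,t\in\cA\\ s<t}}|C(s,t)|.
$$
Consequently, for any $X<p$,
\begin{equation}\label{eq:correl}
\sum_{\substack{s,t\in\cA\\ s<t}}|C(s,t)|\ge\frac14\eta^2m^2X\qquad\text{if }m\ge2\eta^{-2}.
\end{equation}

Now we cut $\{0,\ldots,p-1\}$ into \emph{blocks} of $Y$ consecutive integers, the last of which may be shorter. Any $O(X)$ consecutive residues modulo $p$ meet $O(X/Y)$ blocks. We call a block \emph{crowded} if it contains at least $2\eta^{-2}$ elements of $\cL(\eta)$.

\begin{lemma}\label{lem:crowded}
Assume~\eqref{eq:standing}. If the crowded blocks contain $M\ge1$ elements of $\cL(\eta)$ in total, then
$$
\eta^{2r+2}\ll\left(\frac{p^{1/2}}{MY}+\frac1{p^{1/2}}\right)p^{o(1)}.
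$$
\end{lemma}

\begin{proof}
Let $\cM_1,\cM_2,\ldots$ be the intersections of $\cL(\eta)$ with the crowded blocks, and put $m_i=\#\cM_i$. By~\eqref{eq:correl},
\begin{equation}\label{eq:lower}
\eta^2MX\le4\sum_i\frac1{m_i}\sum_{\substack{s,t\in\cM_i\\ s<t}}|C(s,t)|.
\end{equation}

For a pair in this sum, the difference $y=t-s$ lies in $[1,Y]$. So for each integer $z\in[1,Z]$,
$$
C(s,t)=\sum_{x\in\cI}\psi\left(\frac{s+x}{y}\right)=\sum_{\substack{x\in\bcI\\ 1\le x+yz\le X}}\psi\left(\frac{s+x}{y}+z\right).
$$
We sum over $z$. For a given $x$ the admissible $z$ form an interval, and therefore
\begin{equation}\label{eq:CD}
Z|C(s,t)|\le\sum_{x\in\bcI}D\left(\frac{s+x}{y}\right).
\end{equation}

For $1\le y\le Y$, set $f_y(s)=1/m_i$ if the integers $s$ and $s+y$ belong to the same set $\cM_i$, and $f_y(s)=0$ otherwise. Let $F_y$ and $\nu$ be as in Lemma~\ref{lem:dilates}, with $H=X$ and $\cY=[1,Y]$. Then~\eqref{eq:lower} and~\eqref{eq:CD} give
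\begin{equation}\label{eq:nuD}
\eta^2MXZ\le4\sum_{\lambda\in\F_p}\nu(\lambda)D(\lambda).
\end{equation}

We need the first two moments of $\nu$. We have
$$
\sum_{y=1}^Y\sum_{s\in\F_p}f_y(s)=\sum_i\frac1{m_i}\binom{m_i}{2}\le M,
$$
and thus
\begin{equation}\label{eq:nu-1}
\sum_{\lambda\in\F_p}\nu(\lambda)=\sum_{y=1}^Y\sum_{u\in\F_p}F_y(u)\le3MX.
\end{equation}
For each $y$, the values of $f_y$ on one block add up to at most $1$. Hence $F_y(u)\ll X/Y$ for all $u$, and by~\eqref{eq:nu-1},
$$
\sum_{y=1}^Y\sum_{u\in\F_p}F_y(u)^2\ll\frac{MX^2}{Y}.
$$
Lemma~\ref{lem:dilates} now yields
\begin{equation}\label{eq:nu-2}
\sum_{\lambda\in\F_p}\nu(\lambda)^2\ll M^2X^2\left(\frac1p+\frac1{MY}\right)p^{o(1)}.
\end{equation}

Take $k=\lceil r/2\rceil$. Then $Z^k\ge p^{1/2}$, so the sum in~\eqref{eq:m3} is at most $p^{1/2+o(1)}Z^{2k}$. Applying~\eqref{eq:Holder} to~\eqref{eq:nuD}, and using~\eqref{eq:nu-1} and~\eqref{eq:nu-2}, we obtain
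$$
(\eta^2MXZ)^{2k}\ll(MXZ)^{2k}\left(\frac1p+\frac1{MY}\right)p^{1/2+o(1)}.
$$
Since $4k\le2r+2$ and $\eta\le1$, this implies the stated bound.
\end{proof}

\subsection{On the number of large sums}

We now combine the two kinds of shifts. The condition~\eqref{eq:standing} is no longer assumed.

\begin{lemma}\label{lem:large}
Fix an integer $r\ge1$. For $p^{1/(2r+2)}\le X<p$ and $0<\eta\le1$,
$$
\#\cL(\eta)\ll\eta^{-2}+\eta^{-2r-2}X^{-1}p^{1/2+1/r+o(1)}.
$$
\end{lemma}

\begin{proof}
We use induction on $r$, and first dispose of the extreme values of $X$ and $\eta$.

If $X<4p^{1/r}$, we apply~\eqref{eq:m1} with $k=r+1$ and with $X$ in place of $Z$. As $X^{r+1}\ge p^{1/2}$, we get $\#\cL(\eta)\ll\eta^{-2r-2}p^{1/2}$, which is enough. So let $X\ge4p^{1/r}$.

The sum of $\chi(s+x_1)\overline\chi(s+x_2)$ over $s\in\F_p$ is $p-1$ if $x_1=x_2$ and is $-1$ otherwise. Hence
$$
\sum_{s\in\F_p}|G(s)|^2=p\sum_{x\in\cI}|\beta_x|^2-\Biggl|\sum_{x\in\cI}\beta_x\Biggr|^2\le pX,
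$$
and $\#\cL(\eta)\le\eta^{-2}p/X$. This proves the lemma whenever $\eta^{2r}\le p^{1/r-1/2}$. In particular, it settles the cases $r\le2$ completely, and the cases $r=3,4$ for $\eta\le p^{-1/(8r)}$. If $r\ge5$ and $\eta\le p^{-1/(8r)}$, then $\eta^2\le p^{-1/(r(r-1))}$, that is,
$$
\eta^{-2r}p^{1/(r-1)}\le\eta^{-2r-2}p^{1/r}.
$$
In this case the bound follows from the induction hypothesis, which applies since $X\ge p^{1/(2r)}$. Thus we may assume that
\begin{equation}\label{eq:eta}
r\ge3\mand\eta>p^{-1/(8r)}.
\end{equation}

Suppose next that $X>p^{1/2+1/r}$. If $\#\cL(\eta)\ge2\eta^{-2}$, then~\eqref{eq:correl} and~\eqref{eq:PV} give $\eta^2X\ll p^{1/2}\log p$, which contradicts~\eqref{eq:eta} for large $p$. So the lemma holds in this case too.

From now on~\eqref{eq:standing} holds, and $Y$ is given by~\eqref{eq:YZ}. Let $M$ be the number of elements of $\cL(\eta)$ in crowded blocks. Form a set $\cK$ by taking one element of $\cL(\eta)$ from each of the other blocks that meet $\cL(\eta)$, and put $K=\#\cK$. Then
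\begin{equation}\label{eq:split}
\#\cL(\eta)\le M+2\eta^{-2}K.
\end{equation}

By~\eqref{eq:eta} we have $\eta^{2r+2}>p^{-1/3}$. So the term $p^{-1/2+o(1)}$ in Lemma~\ref{lem:crowded} can be discarded, and
\begin{equation}\label{eq:M}
M\ll\eta^{-2r-2}Y^{-1}p^{1/2+o(1)}.
\end{equation}

We claim that
\begin{equation}\label{eq:K}
K\ll\eta^{-2r}Y^{-1}p^{1/2+o(1)}.
\end{equation}
Let $K\ge1$. In a solution counted by $\E_3^+(\cK,\cK,\bcI)$, there are $O(K^2X)$ choices for $s_1,t_1,x_1$, and then $O(X/Y)$ choices for $s_2\in s_1+[-2X,2X]$. These determine $t_2$ and $x_2$. Hence
$$
\E_3^+(\cK,\cK,\bcI)\ll K^2X^2/Y.
$$
Applying Lemma~\ref{lem:primeshift} to $\cK$, with $\alpha_sG(s)=|G(s)|$, we get
$$
\eta\ll\left(\frac{p}{K^2Y^2}+\min\left\{\frac1K,\frac1{Y^2}\right\}\right)^{1/(4r)}p^{o(1)}+K^{-1/2}.
$$
We consider which of the three terms dominates. If it is the first, we obtain~\eqref{eq:K} directly. If it is the second, then by~\eqref{eq:eta},
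$$
K\ll\eta^{-4r}p^{o(1)}\le p^{1/2+o(1)}\mand Y\ll\eta^{-2r}p^{o(1)},
$$
and the product of these bounds gives~\eqref{eq:K}. If it is the third, then $K\ll\eta^{-2}$, which implies~\eqref{eq:K} because $Y\le p^{1/2}$.

To finish, we substitute~\eqref{eq:M} and~\eqref{eq:K} in~\eqref{eq:split} and recall that $Y\gg Xp^{-1/r}$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:main}}

List the elements $s_1,\ldots,s_p$ of $\F_p$ so that $|G(s_n)|$ is nonincreasing, and write
$$
B=X^{-1}p^{1/2+1/r}.
$$
If $G(s_n)\ne0$ and $\eta=|G(s_n)|/X$, then $n\le\#\cL(\eta)$. Hence Lemma~\ref{lem:large} gives
\begin{equation}\label{eq:ordered}
|G(s_n)|\ll Xn^{-1/2}+X(B/n)^{1/(2r+2)}p^{o(1)},\qquad1\le n\le p.
\end{equation}
Therefore
$$
|\W|\le\sum_{n=1}^S|G(s_n)|\ll S^{1/2}X+SX(B/S)^{1/(2r+2)}p^{o(1)},
$$
which is the required bound.

\subsection{Proof of Theorem~\ref{thm:moments}}

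If $X<p^{1/(2k)}$, then the moment is $O(pX^k)$ by~\eqref{eq:m1}. Otherwise~\eqref{eq:ordered} holds with $r=k-1$, and so
$$
\sum_{s\in\F_p}|G(s)|^{2k}\ll X^{2k}\sum_{n=1}^p\left(\frac1{n^k}+\frac{Bp^{o(1)}}{n}\right)\ll X^{2k}+X^{2k}Bp^{o(1)},
$$
where now $B=X^{-1}p^{1/2+1/(k-1)}$.

\subsection{Proof of Theorem~\ref{thm:energy}}

For $X<4p^{1/r}$ the claim follows from the trivial bound $SX$. If $4p^{1/r}\le X<p^{1/2}$, then $r\ge3$ and~\eqref{eq:standing} holds. In this case we apply Lemma~\ref{lem:primeshift}, bound the minimum by $Y^{-2}$, and use $Y\gg Xp^{-1/r}$.

\subsection{Proof of Theorem~\ref{thm:barrier}}

By the hypothesis, the set
$$
\cE=\Biggl\{\lambda\in\F_p:\Biggl|\sum_{x=1}^X\chi(\lambda+x)\Biggr|>Xp^{-\delta}\Biggr\}
$$
has fewer than $S$ elements. We use this fact instead of the Weil bound in the argument of Burgess.

Since $\zeta<1/4$ and $\zeta+\xi<1/2$, we can fix $\vartheta<1/4$ and $\omega>0$ with
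$$
\vartheta>\zeta+\omega\mand2\vartheta>\zeta+\xi+4\omega.
$$
Put $H=\lceil p^\vartheta\rceil$ and $Y=\lfloor p^{\vartheta-\zeta-\omega}\rfloor$. Then $XY\ll Hp^{-\omega}$ and $S\ll HYp^{-3\omega}$. Averaging over the shifts $n\mapsto n+xy$, we obtain
$$
\sum_{n=a+1}^{a+H}\chi(n)\ll\frac1{XY}\sum_{\lambda\in\F_p}\nu(\lambda)\Biggl|\sum_{x=1}^X\chi(\lambda+x)\Biggr|+Hp^{-\omega},
$$
where $\nu(\lambda)$ counts the pairs $(n,y)$ with $|n-a|\le H$, $1\le y\le Y$ and $n\equiv\lambda y\pmod p$. We apply Lemma~\ref{lem:dilates} with every $f_y$ equal to the indicator function of $\{a\}$. As $HY<p$, we have
$$
\sum_{\lambda\in\F_p}\nu(\lambda)\ll HY\mand\sum_{\lambda\in\F_p}\nu(\lambda)^2\ll HYp^{o(1)}.
$$
By the Cauchy inequality,
$$
\sum_{\lambda\in\cE}\nu(\lambda)\ll(SHY)^{1/2}p^{o(1)}\ll HYp^{-\omega}.
$$
Treating $\lambda\in\cE$ and $\lambda\notin\cE$ separately, we conclude that, uniformly in $a$,
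$$
\sum_{n=a+1}^{a+H}\chi(n)\ll H(p^{-\delta}+p^{-\omega}).
$$
An interval of length $N$ splits into intervals of length $H$ and fewer than $H$ further points. The theorem follows with $\kappa=\min\{\delta,\omega,1/8-\vartheta/2\}$.

\subsection{Proof of Theorem~\ref{thm:primes}}

Let $\cS$ be the set of values $f(q)$ at primes $q\le Q$, and let $X=\lfloor R\rfloor$. Each value is taken at most $d$ times, so $Q/\log p\ll S\le Q$. In either sum, we remove the absolute values by inserting factors of modulus $1$, and collect the primes $q$ with the same value of $f(q)$. The sum then takes the form $d\,\W$, where the weights satisfy~\eqref{eq:weights} and $\bbeta$ is supported on primes. Corollary~\ref{cor:range}, with $\varepsilon/2$ in place of $\varepsilon$, completes the proof.

\end{document}
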